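# Prescribing the Coupling Function of Faraday Waves by Broadband Forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the angular dependence of the nonlinear coupling between Faraday waves can be prescribed through the waveform of the periodic forcing. Multi-frequency forcing is known to add narrow spikes and dips to the cross-coupling coefficient $b(\theta)$ at isolated resonant angles. For the Zhang–Viñals equations with weak damping, we construct small periodic forcing functions for which $b(\theta)$, evaluated at the primary instability, is uniformly close to *any* given continuous function. For any deep liquid driven at low enough frequency, only an arbitrarily small neighborhood of $\theta=0$ is left out. The construction rests on an exact area law for the triad interaction produced by a pulse of arbitrary strength, and on a way of amplifying that interaction without destabilizing any other wave number. As an application, we show that a quasipattern of any even order, including 14, can be selected in the cubic amplitude equations to the exclusion of all competing planforms.

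## I. Introduction

The standing waves on a vertically vibrated liquid [1] form patterns that depend sensitively on the waveform of the vibration. Two frequencies suffice to produce quasipatterns [2] and superlattice patterns [3]. Near onset, the competition between patterns is governed by the self-coupling coefficient $a$ of a standing wave and the cross-coupling coefficient $b(\theta)$ of two waves at an angle $\theta$. Resonant triads involving a damped mode strongly influence both [4–6].

Porter, Topaz and Silber [7,8] turned this influence into a design method. In [8] they tabulate the leading triad contributions for weak forcing with arbitrarily many frequencies, and use Hamiltonian structure to fix many of the signs. Each resonance gives a spike or dip whose width is proportional to the damping $\gamma$. The amplitude of each forcing component is limited by its own instability threshold. They use the table to stabilize a superlattice pattern, and conjecture that suitable forcing may favor a 14-fold quasipattern.

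Later work treated impulsive forcing [9] and examined the weakly nonlinear theory for the Navier–Stokes equations [10,11]. The closest work on design is that of Rucklidge and Silber [12]. They found approximate 12-, 14- and 20-fold quasipatterns numerically, in a model equation whose dispersion relation and nonlinearities can also be adjusted. To our knowledge, the inverse problem has remained open: which functions $b(\theta)$ can be produced in a hydrodynamic model by the forcing alone?

In this paper we show that, to any accuracy, all continuous functions can. We use a sinusoid interrupted by weak broadband pulses. Three ideas are adapted from other fields. Our area law is a relative of the Manley–Rowe relations and of Madey's theorem for free-electron lasers [13]. We cancel unwanted terms by phase cycling, as in magnetic resonance. The amplification of a weak interaction by squeezing along two perpendicular axes is due to Arenz *et al.* [14], in quantum control.

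Section II defines the coefficients. Section III contains the construction, and ends with the main theorem. Section IV compares it with the results of [8] and describes its limits. We apply it to superlattice patterns and quasipatterns in Section V, and conclude in Section VI.

## II. Background

We use the Zhang–Viñals equations [4] for a deep, unbounded layer, as in [8]. For the surface height $h$, the surface potential $\Phi$ and the forcing $f(t)$, they can be written

$$(\partial_t-\gamma\nabla^2)h=\frac{\delta H}{\delta\Phi},\qquad(\partial_t-\gamma\nabla^2)\Phi=-\frac{\delta H}{\delta h},\tag{1}$$

where $H=H_2+H_3+H_4-\tfrac12f\langle h^2\rangle_{\mathbf x}$ and

$$\begin{aligned}
H_2&=\tfrac12\langle\Phi\mathcal D\Phi+G_0h^2+\Gamma_0|\nabla h|^2\rangle_{\mathbf x},\\
H_3&=\tfrac12\langle h|\nabla\Phi|^2-h(\mathcal D\Phi)^2\rangle_{\mathbf x},\\
H_4&=\tfrac12\langle h(\mathcal D\Phi)[\mathcal D(h\mathcal D\Phi)+h\nabla^2\Phi]\rangle_{\mathbf x}-\tfrac18\Gamma_0\langle|\nabla h|^4\rangle_{\mathbf x}.
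\end{aligned}$$

Here $\langle\cdot\rangle_{\mathbf x}$ is the horizontal mean and $\mathcal D$ multiplies each Fourier mode by its wave number. Plain brackets will denote time averages.

Length and time are scaled by the wave number $\tilde k$ and natural frequency $\omega$ of the wave to be excited. In terms of viscosity $\nu$, surface tension $\sigma$ and density $\rho$,

$$\gamma=2\nu\tilde k^2/\omega,\qquad\Gamma_0=\sigma\tilde k^3/(\rho\omega^2),\qquad G_0=1-\Gamma_0.$$

For a given liquid, both $\gamma$ and $\Gamma_0$ tend to zero with $\omega$.

For a mode $(h,\Phi)=(x,p)\sqrt2\cos\mathbf k\cdot\mathbf x$, put

$$\Omega^2=G_0k+\Gamma_0k^3,\qquad\mu=\frac{k}{2\Omega},\qquad z=\frac{x}{2\sqrt\mu}+i\sqrt\mu\,p.$$

The linearized equation is

$$\dot z=\mathcal L_kz\equiv-(i\Omega+\gamma k^2)z+i\mu f(z+\bar z).\tag{2}$$

Our forcing functions have a long period $T$ and first destabilize a single wave number $k_c$, with Floquet multiplier $-1$. Let $u(t)$ be the neutral solution of (2), with $|u(0)|=1$. Let $v(t)$ be the neutral adjoint solution for the inner product $\mathrm{Re}(\bar vz)$, with $\mathrm{Re}(\bar vu)=1$. Since the multiplier is $-1$, the amplitude equations for standing waves in directions $\theta_j$ have no quadratic terms:

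$$\dot A_i=A_i\Big[\Lambda+a|A_i|^2+\sum_{j\ne i}b(\theta_i-\theta_j)|A_j|^2\Big].\tag{3}$$

It suffices to consider $0<\theta\le90^\circ$.

Two critical waves drive the modes $\mathbf k_1\pm\mathbf k_2$, whose wave numbers are $k_c$ times

$$k_+=2\cos(\theta/2),\qquad k_-=2\sin(\theta/2).$$

We write $y$ instead of $z$ for these modes. To find $b$, we keep the trilinear terms of $H_3$ and the cross terms of $H_4$, and set $z_1=z_2=z$. The usual solvability condition gives

$$b(\theta)\,T=\int_0^T\mathrm{Re}(\bar v\mathcal N)\,dt,\tag{4}$$

where $\mathcal N$ denotes the cubic-order terms in $\dot z$, evaluated on $u$ and on the $T$-periodic responses $y$.

The same formulas at $\theta=0$, with the $k_-$ mode omitted, give $2a$. We therefore write $b(0)=2a$.

Fix a compact set of angles $\mathcal K\subset(0,90^\circ]$. We assume that

$$\Omega(k_+)\ne2\quad\text{for all }\theta\in\mathcal K\cup\{0\}.\tag{5}$$

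This is automatic for $\Gamma_0<1/3$. Otherwise it excludes $\Gamma_0=1/3$ and the single angle of 1:2 resonance. All estimates below are uniform on $\mathcal K\cup\{0\}$, and locally uniform in $\Gamma_0\in[0,1)$ subject to (5).

## III. Calculations

### A. Triad couplings

For two waves of unit wave number and a third of wave number $k$,

$$H_3=-\frac1{2\sqrt2}\left[k^2x_3p_1p_2+k(2-k)\,p_3(x_1p_2+x_2p_1)\right].$$

By (5), a time-independent canonical transformation removes $H_3$ and the nonresonant quartic terms in $z_1,z_2$ [15]. It depends smoothly on $k_c$ and does not change $b$. In the new variables,

$$\begin{aligned}
\dot z&=\mathcal L_{k_c}z-i\omega_2(\theta)|z|^2z+f\mathcal N_1+\gamma\mathcal N_2,\\
\dot y&=\mathcal L_ky+if\,(q_+\bar z^2+q_0|z|^2+q_-z^2)+\gamma\mathcal N_3.
\end{aligned}\tag{6}$$

Here $\omega_2$ is real. The polynomials $\mathcal N_{1,2}$ contain terms of the types $z^3$ and $zy$, and $\mathcal N_3$ contains terms of the type $z^2$, with any factors conjugated.

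We need only $q_\pm$ explicitly. The transformation adds to each $x_j$ its bound wave $x_j^{(2)}$, so that $\frac12\langle h^2\rangle_{\mathbf x}$ acquires the cubic part $V_3=\sum_jx_jx_j^{(2)}$. The bound waves follow from

$$\ddot x_j+\Omega_j^2x_j=\frac{d}{dt}\frac{\partial H_3}{\partial p_j}-k_j\frac{\partial H_3}{\partial x_j}.$$

For the free waves $x_1=x_2=e^{it}$ and $x_3=e^{ist}$, with $s=\pm\Omega(k)$, their amplitudes are

$$\sqrt2\,x_3^{(2)}=\frac{4k-2k^2-k^3/2}{s^2-4},\qquad\sqrt2\,x_{1,2}^{(2)}=-\frac{k^2(1+s)+(2-k)s^2}{2s(s+2)}.$$

The coefficient $q_\pm$ is $\sqrt\mu/2$ times the sum of the three amplitudes. Hence

$$q_\pm^2=\frac{k\,Q(k,\pm\Omega)^2}{16\,\Omega^3(4-\Omega^2)^2},\tag{7}$$

where

$$Q(k,s)=s\left(4k-2k^2-\tfrac12k^3\right)+(2-s)\left[k^2(1+s)+(2-k)s^2\right].$$

Neither coupling vanishes for $0<k\le\sqrt2$. In this range $\Omega<2$ and $4-2k-k^2/2>0$, so $Q(k,\Omega)>0$. Also,

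$$Q(k,-\Omega)=2(k-\Omega)^2+(2-k^2)\Omega^2+\Omega\left[k^2(1+\tfrac k2)-2k\Omega+(2-k)\Omega^2\right].$$

The last bracket is nonnegative, because its discriminant in $\Omega$ is $2k^2(k^2-2)$. If the first term vanishes, that bracket equals $k^2(1-k/2)>0$. Thus $Q(k,-\Omega)>0$.

Two other wave numbers will be needed. At $k=2$ we have $Q(2,\pm\Omega)=-24\Gamma_0$. At $k=\sqrt3$, $Q$ is a cubic polynomial in $s$, so $q_+q_-$ vanishes for at most three values of $\Gamma_0$, which we call *exceptional*. The value $\Gamma_0=0$ is not exceptional, since there $Q=\frac12s^2(2+s)(4-k^2)$.

### B. Hamiltonian structure

A *pulse* is a forcing $g=\ddot Z$, where $Z$ is smooth and compactly supported and $|Z|,|\dot Z|\le1$. In this subsection $\gamma=0$ and $k_c=1$.

At linear order a pulse acts as $z\mapsto\alpha(k)z+\beta(k)\bar z$, with $|\alpha|^2-|\beta|^2=1$. We call it *transparent* if $\beta(1)=0$.

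Apply a pulse to the state $z=Au_0$, $y=0$, where $u_0=e^{i\phi}$. It leaves behind

$$y=A^2\left(\xi_+\bar u_0^2+\xi_0|u_0|^2+\xi_-u_0^2\right)+O(A^4).\tag{8}$$

Define

$$\mathcal A(k)=|\xi_+|^2-|\xi_-|^2.$$

This is proportional to the signed area of the ellipse traced by $y$ as $\phi$ varies. It is therefore unchanged by any later area-preserving linear map of $y$.

If the pulse is transparent, the outgoing critical wave has $|z|^2=A^2+2\mathcal G(\phi)A^4+O(A^6)$, which defines the gain $\mathcal G$. The Hamiltonian flow preserves the Poincaré invariant

$$\frac1{2\pi}\oint\mathrm{Im}\Big(2\bar z\,dz+\sum_{k_\pm}\bar y\,dy\Big)$$

of the loop $0\le\phi\le2\pi$. Its initial value is $2A^2$. Its final value is

$$2A^2+A^4\Big[\frac2\pi\int_0^{2\pi}\mathcal G\,d\phi-2\sum_{k_\pm}\mathcal A\Big]+O(A^6),$$

so the bracket vanishes. Since $\mathcal G$ is quartic in $u_0,\bar u_0$, it contains only the harmonics $0,\pm2,\pm4$. Its mean can thus be taken over three phases:

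$$\frac13\sum_{j=0}^2\mathcal G\Big(\phi+\frac{j\pi}3\Big)=\frac12\sum_{k=k_\pm}\mathcal A(k).\tag{9}$$

This *area law* involves no expansion in the strength of the pulse, and does not use the bounds on $Z$ and $\dot Z$.

### C. Pulse trains and their primary instability

For a pulse, put $Y(t)=\int_{-\infty}^t(4Z+\dot Z^2/G_0)\,dt'$. We call the pulse *balanced* if $Y(\infty)=0$. This condition will prevent instabilities of very long waves.

Take two transparent, balanced pulses that both satisfy

$$\int|g|\,dt\le\ell,\qquad\int(|Y|+Z^2+\dot Z^2)\,dt\le L.$$

One period of the forcing contains three copies of each, separated by gaps of length $S/\gamma+O(1)$. We take $t=0$ in a gap. In the gaps we apply the *carrier*

$$f=-4\gamma F\sin2\psi,\qquad\dot\psi=1,$$

whose amplitude $F\in[0,1.1]$ is the bifurcation parameter. The timing obeys three rules.

1. Across a pulse, $\psi$ advances by $-\arg\alpha(1)$, so that the carrier stays in step with the critical wave.
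2. The three copies of each pulse start at $\psi=0,\pi/3,2\pi/3$ modulo $\pi$.
3. Over one period, $\psi$ advances by an odd multiple of $\pi$.

To make $f$ smooth, we derive the carrier from the displacement $\ddot Y_1/4$, where $Y_1=-\gamma F\zeta(t)\sin2\psi$. The cutoff $\zeta$ vanishes on the pulses and rises smoothly to one within unit time. Then $f$ is the second derivative of a periodic displacement.

Below, $C$ denotes constants that depend only on $\mathcal K$ and $\Gamma_0$. Terms $O(\gamma)$ may also depend on the pulses and on $S$. We assume that

$$S\ge C(1+\ell+L)\tag{10}$$

with $C$ large enough, and examine all $k>0$.

*Long waves.* Let $Z$ now be the total displacement. After the factor $e^{-\gamma k^2t}$ is removed, (2) becomes $\ddot x+(\Omega^2-k\ddot Z)x=0$. Set

$$x=e^{kZ}r\cos\varphi,\qquad\dot x-k\dot Zx=-\Omega e^{-kZ}r\sin\varphi.$$

For $k\le1$ this gives $\dot\varphi=\Omega[1+O(k)]$ and $\dot r/r=\Omega R\sin2\varphi$, where

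$$R=\sinh2kZ+\frac{k^2\dot Z^2}{2\Omega^2}e^{2kZ}=\frac k2\Big(4Z+\frac{\dot Z^2}{G_0}\Big)+O\big(k^2(Z^2+\dot Z^2)\big).$$

The squared velocity of the carrier, minus its mean, has a primitive of size $O(\gamma^2)$. We cancel that mean by adding an $O(\gamma^2)$ constant to $Z$. Since the pulses are balanced,

$$4Z+\dot Z^2/G_0=\ddot Y_1+\dot Y_2,\qquad\langle|Y_2|+Z^2+\dot Z^2\rangle\le\gamma L/S+O(\gamma^2),$$

with $Y_2$ periodic.

In the average of $\Omega R\sin2\varphi$, integrate the $Y_2$ term by parts once. Integrate the $Y_1$ term twice, replacing $\dot\varphi$ by $\Omega[1+O(k)]$ after the first step. Since $\Omega\le k^{1/2}$, the growth rate is at most

$$C\gamma k^2\left[k^{1/2}+L/S+O(\gamma)\right].$$

By (10), this is less than the damping $\gamma k^2$ for $k\le k_0$, where $k_0$ is independent of the pulses. We also take $k_0$ smaller than every $k_-(\theta)$ with $\theta\in\mathcal K$.

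*Other noncritical waves.* Put $z=Ue^{-i\psi}$ and $\delta=(\Omega-1)/\gamma$. In a gap,

$$\dot U=\gamma\left[-(i\delta+k^2)U+2\mu F\bar U\right]-2\gamma\mu F\left[(e^{2i\psi}-e^{-2i\psi})U+e^{4i\psi}\bar U\right].$$

For bounded $k\ge k_0$, an $O(\gamma)$ change of variables reduces the last bracket to an $O(\gamma^2)$ term. The divisors involved are $\pm2$ and $2+2\Omega$. On $(\mathrm{Re}\,U,\mathrm{Im}\,U)$, a gap of length $S'/\gamma$ therefore acts as

$$e^{S'(\mathbf K-k^2)}+O(\gamma),\qquad\mathbf K=\begin{pmatrix}2\mu F&\delta\\-\delta&-2\mu F\end{pmatrix}.$$

For $|\delta|\ge2$ and small $\gamma$,

$$\|e^{S'\mathbf K}\|^2\le\frac{|\delta|+2\mu F}{|\delta|-2\mu F}<3.6.$$

For large $k$, and during pulses, we use instead $\frac d{dt}\ln|z|\le\mu|f|-\gamma k^2$, together with $\mu\le Ck^{1/2}$.

Thus, for all $k\ge k_0$ with $|\delta|\ge2$, a gap has norm at most $2e^{-k^2S/2}$ and a pulse has norm at most $e^{Ck^2\ell}$. By (10), their product is less than $1/2$.

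*Nearly critical waves.* For $|\delta|\le2$ we have $k=1+O(\gamma)$. By transparency and rule 1, each pulse acts on $U$ as the identity, up to $O(\gamma)$. By rule 3, the monodromy matrix is

$$-e^{6S(\mathbf K-1)}+O(\gamma),\qquad\text{with }2\mu=1\text{ in }\mathbf K.\tag{11}$$

The error estimate also holds for derivatives in $\delta$ and $F$, by analyticity. The limiting spectral radius is $\exp[6S(\mathrm{Re}\sqrt{F^2-\delta^2}-1)]$. It first reaches one at $F=1$, at a nondegenerate maximum $\delta=0$.

By the implicit function theorem, the primary instability occurs at $F_c=1+O(\gamma)$ and at a single wave number $k_c=1+O(\gamma^2)$, with simple multiplier $-1$. In the gaps,

$$u=e^{-i\psi}+O(\gamma),\qquad v=e^{-i\psi}+O(\gamma).\tag{12}$$

### D. The coupling coefficient of a pulse train

We evaluate (4) in three parts.

*The driven modes.* In a gap, the sources for $y$ in (6) are $O(\gamma)$ and have frequencies $0,\pm2,\pm4$, up to $O(\gamma^2)$. Since $0<\Omega<3$ and $\Omega\ne2$, they are nonresonant and generate only $O(\gamma)$.

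During a pulse, the inviscid source carries a factor $g$. A pulse therefore generates at most $Ce^{C\ell}$, whatever its duration. For $|\delta|\ge2$, the bounds of Section III C show that the periodic response enters each pulse with size at most $Ce^{C\ell-k_0^2S/2}+O(\gamma)$.

The case $|\delta|\le2$ occurs near $\theta=60^\circ$. At $F=1$, the exponential in (11) has norm at most one, and its eigenvalues are either positive or of modulus $e^{-6S}$. Hence the identity minus the monodromy matrix has an inverse bounded by $C$. The incoming response is then at most $C\xi_*+O(\gamma)$, where $\xi_*$ is the largest of $|\xi_\pm|,|\xi_0|$ at $k=1$ for the two pulses.

*The pulses.* By (12), each pulse contributes its gain $\mathcal G$ to (4), up to $O(\gamma)$. There is also a term linear in the incoming $y$. Its coefficient is at most $Ce^{C\ell}$, because the inviscid $zy$ terms in (6) carry a factor $g$. By rule 2, the gains can be summed with (9).

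*The gaps.* The terms of $f\mathcal N_1+\gamma\mathcal N_2$ that contain $y$ are nonresonant, and $\frac d{dt}(ye^{i\Omega t})=O(\gamma)$. Integration by parts shows that they contribute $O(\gamma)$. By (12), the terms cubic in $z$ contribute $6Sd(\theta)+O(\gamma)$, where $d$ is continuous and independent of the pulses.

The frequency shift contributes $\omega_2\int_{\rm gaps}\chi\,dt+O(\gamma)$, where $\chi=\mathrm{Im}(\bar vu)$. Although $\chi=O(\gamma)$, its integral is $O(1)$. It is fixed by the fact that the growth rate is stationary at $k_c$:

$$\int_0^T\mathrm{Re}\big(\bar v\,(\partial_k\mathcal L_k)u\big)\,dt=0.$$

With primes denoting $k$ derivatives at $k=1$, a pulse contributes $\mathrm{Re}(\bar\alpha\alpha'+\bar\alpha\beta'e^{2i\psi})+O(\gamma)$ to this integral. The first term equals $\frac12(|\beta|^2)'=0$, and the second cancels among the three copies. The gap terms then give

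$$\frac1{6S}\int_{\rm gaps}\chi\,dt=\chi_0+O(\gamma),\qquad\chi_0=\frac{2-\mu'/\mu}{\Omega'}.\tag{13}$$

This too is independent of the pulses.

Put $b_0=d+\omega_2\chi_0$. The same calculation without pulses shows that $\gamma b_0$ is the leading-order coefficient for sinusoidal forcing. Since $T=6S/\gamma+O(1)$, we obtain

$$\frac{b(\theta)}\gamma=b_0(\theta)+\frac1{2S}\sum_{k=k_\pm}\mathcal A_{\rm av}(k)+\mathcal E+O(\gamma),\qquad|\mathcal E|\le Ce^{C\ell}\big(e^{-k_0^2S/2}+\xi_*\big),\tag{14}$$

where $\mathcal A_{\rm av}$ is the mean of $\mathcal A$ over the two pulses.

### E. Amplification of a weak pulse

Stability requires $S$ to be large, while (14) requires $\mathcal A_{\rm av}$ to be comparable to $S$. We meet both requirements by making the area grow exponentially in a parameter $\kappa$, while $\ell$ and $L$ grow only algebraically.

*Step 1: The probe.* Write $\hat Z(\varpi)=\int Ze^{i\varpi t}dt$. Take any smooth, real, compactly supported $Z_*$ with

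$$\hat Z_*(0)=\hat Z_*(1)=\hat Z_*(3)=0,\tag{15}$$

and define the spectrum $W(\varpi)=\varpi^4|\hat Z_*(\varpi)|^2$. For small $\epsilon$, we claim there is a balanced pulse $Z=\epsilon Z_*+O(\epsilon^2)$ for which all three coefficients in (8) vanish at $k=1$.

At $k=1$, both $V_3$ and the linear evolution are symmetric in the three modes. The integral $\int gV_3\,dt$ along linear solutions, expressed in the initial amplitudes, therefore has the form

$$c_3z_1z_2z_3+c_1(\bar z_1z_2z_3+z_1\bar z_2z_3+z_1z_2\bar z_3)+\text{c.c.}$$

It generates the quadratic part of the pulse map, so it suffices to make $c_1=c_3=0$.

Together with balance, these are five real conditions. Put $Z=\epsilon(Z_*+Z_1)$ and divide them by $\epsilon$. Since $q_\pm(1)\ne0$, at $\epsilon=0$ they reduce to $\hat Z_1(0)=\hat Z_1(1)=\hat Z_1(3)=0$. Restrict $Z_1$ to a five-dimensional space of test functions on which these functionals are independent. The implicit function theorem then proves the claim.

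Integrating (6) to first order in $\epsilon$ gives, for this probe,

$$\mathcal A=\epsilon^2\mathcal R(k)+O(\epsilon^3),\qquad\mathcal R=q_+^2W(2+\Omega)-q_-^2W(|2-\Omega|).\tag{16}$$

*Step 2: The squeezer.* Fix a smooth $E\ge0$ supported in $[0,1]$, with unit integral. For small $\eta$, let

$$Z=\eta\kappa E(\eta t)\sin2t+c\,\eta^2E(\eta t).$$

The balance condition reads $4G_0c+2\kappa^2\int E^2+O(\eta)=0$. It has a root $c$ that is continuous in $\kappa$ and vanishes at $\kappa=0$. We have $|Y|\le C\eta(1+\kappa^2)$ over a time $1/\eta$. Thus, for small $\eta$, we may take $\ell=4|\kappa|+1$ and $L=C(1+\kappa^2)$.

Averaging, as in Section III C, shows that at $k=1$ the squeezer acts on $U=ze^{it}$ as

$$U\mapsto U\cosh\kappa+\bar U\sinh\kappa+O(\eta).\tag{17}$$

Its sources for $y$ are $O(\eta)$, slowly modulated and nonresonant, so it generates only $O(\eta)$.

*Step 3: The compound pulses.* Apply a squeezer of strength $+\kappa$ or $-\kappa$. Follow it by the probe, starting at a multiple of $2\pi$. Then wait a time $\tau$ and apply a second squeezer of strength $\kappa'$.

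We can choose $\kappa'$ and $\tau$ to make the result exactly transparent. At $k=1$, the matrix of the first two pieces has norm below $e^{\kappa+1}$. By continuity, the second squeezer has the same norm for some $\kappa'\in[0,\kappa+2]$. Both matrices then have the form $\mathbf R\mathbf D\mathbf R'$, with rotations $\mathbf R,\mathbf R'$ and the same diagonal matrix $\mathbf D$ of determinant one. Choose $\tau\in[0,2\pi)$ so that the rotation between the two factors $\mathbf D$ is through $90^\circ$. Since $\mathbf D\mathbf R_{90^\circ}\mathbf D=\mathbf R_{90^\circ}$, the product is a rotation.

The two compound pulses are balanced. For $\kappa\ge1$ and small $\epsilon,\eta$, they have $\ell\le C\kappa$, $L\le C\kappa^2$ and $\xi_*=O(\eta)$.

To find their areas, substitute (17) into (8) for the probe. Up to $O(\eta)$, the difference $\xi_+-\xi_-$ is unchanged, while

$$\xi_++\xi_-\ \mapsto\ (\xi_++\xi_-)\cosh2\kappa\pm\xi_0\sinh2\kappa.$$

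Now $\mathcal A=\mathrm{Re}[(\xi_+-\xi_-)(\bar\xi_++\bar\xi_-)]$, and the second squeezer changes it only by $O(\eta)$. The $\xi_0$ terms cancel between the two signs, leaving

$$\mathcal A_{\rm av}=\epsilon^2\cosh2\kappa\,[\mathcal R+O(\epsilon)]+O(\eta).$$

*Step 4: The parameters.* Set

$$S=\kappa^3,\qquad\epsilon^2=2S/\cosh2\kappa.$$

For large $\kappa$, condition (10) holds, and both $\epsilon$ and $e^{C\ell-k_0^2S/2}$ are as small as we please. Fix such a $\kappa$, then take $\eta$ small, and finally take $\gamma$ small. By (14), to any prescribed accuracy,

$$\boxed{\ \frac{b(\theta)}\gamma\simeq b_0(\theta)+\sum_{k=k_\pm}\Big[q_+^2(k)\,W\big(2+\Omega(k)\big)-q_-^2(k)\,W\big(|2-\Omega(k)|\big)\Big].\ }\tag{18}$$

There is no upper bound on $W$. The forcing itself has size $O(\epsilon+\eta\kappa+\gamma)$.

### F. Self-coupling of gravity waves

At $\Gamma_0=0$ we have $q_\pm(2)=0$, so (18) leaves $a$ at its value for sinusoidal forcing. We need the sign of this value.

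For the critical mode $(x,p)$ and its second harmonic $(X,P)$,

$$H_3+H_4=-Xp^2/\sqrt2-x^2p^2/4.$$

Thus $\dot X=2P-4\gamma X$ and $\dot P=-(1-f)X-4\gamma P+p^2/\sqrt2$. The periodic solution has $\sqrt2X=x^2+4\gamma xp+O(\gamma^2)$. The cubic terms in $(\dot x,\dot p)$ are then $(-\frac32x^2p-4\gamma xp^2,\ \frac12xp^2)$. Projection on $v$ gives

$$a=-\tfrac12\langle xp\rangle-\tfrac12\mathrm{Im}\langle vu^3\rangle-\tfrac12\langle\chi\rangle-2\gamma\langle x^2p^2\rangle+O(\gamma^2).$$

To leading order, $\langle xp\rangle=\gamma\langle x^2\rangle=\gamma$ and $\langle x^2p^2\rangle=1/2$. The $e^{3it}$ harmonics of $u$ and $v$ are $i\gamma/4$ and $-i\gamma/4$, so $\langle vu^3\rangle=i\gamma/2$. By (13), $\langle\chi\rangle=3\gamma$. Therefore

$$a=-\tfrac{13}4\gamma+O(\gamma^2).\tag{19}$$

### G. Results

It remains to solve (18) for $W$, given a continuous target $b_*$. Suppose that at each angle to be controlled, at least one of $k_\pm$ satisfies

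$$k\ne1,\qquad q_+(k)\,q_-(k)\ne0.\tag{20}$$

By Section III A, $k_-$ does so for every $\theta\ne0,60^\circ$. At $60^\circ$, $k_+=\sqrt3$ does so unless $\Gamma_0$ is exceptional. At $\theta=0$, $k_+=2$ does so if $\Gamma_0>0$.

The suppressing frequencies $|2-\Omega|$ form a compact subset of $(0,2)$, and equal one only for $k=1$. On this set take $W=M(\varpi-1)^2$. By (20) and compactness, for large $M$ the deficit

$$D(\theta)=b_*(\theta)-b_0(\theta)+\sum_{k=k_\pm}q_-^2\,W(|2-\Omega|)$$

is positive at every angle to be controlled.

The enhancing frequencies $2+\Omega$ form a compact subset of $(2,\infty)$, and each belongs to exactly one angle. On this set take

$$W\big(2+\Omega(k_\pm)\big)=\frac{(k_\pm-1)^2\,D(\theta)}{\sum_{k=k_+,k_-}(k-1)^2q_+^2(k)}.\tag{21}$$

The right side of (18) now equals $b_*$.

The function $\sqrt W/\varpi^2$ extends from these two sets to an even, continuous, compactly supported function that vanishes at $0$, $1$ and $3$. Any such function is a uniform limit of Fourier transforms of real test functions. A small correction enforces (15) exactly, which gives $Z_*$.

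For a fixed liquid, we choose $W$ on $\mathcal K$ using the couplings at $\Gamma_0=0$. We then let $\omega\to0$, using (19) and the local uniformity of the estimates in $\Gamma_0$. We have proved the following.

**Theorem.** *Let $\mathcal K\subset(0,90^\circ]$ be compact, let $b_*$ be any continuous real function on $\mathcal K$, and let $\Delta>0$. Consider either of two settings.*

*(i) $\Gamma_0\in(0,1)$ is fixed and satisfies (5), $a_*$ is any real number, and $\gamma$ is sufficiently small. If $60^\circ\in\mathcal K$, then $\Gamma_0$ is not one of the at most three exceptional values.*

*(ii) The liquid is fixed, with any viscosity $\nu>0$ and surface tension $\sigma\ge0$, $a_*=-13/4$, and $\omega$ is sufficiently small.*

*Then there is a smooth periodic forcing, with zero mean and $\max|f|<\Delta$, with the following properties. As the carrier amplitude is raised, the flat state of (1) first loses stability at a single wave number, through a Floquet multiplier $-1$, while every other $k>0$ is damped. At this instability,*

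$$\left|\frac a\gamma-a_*\right|<\Delta,\qquad\max_{\theta\in\mathcal K}\left|\frac{b(\theta)}\gamma-b_*(\theta)\right|<\Delta.$$

*In particular, in both settings one can have $a<0$, with $B=b/a$ uniformly close on $\mathcal K$ to any continuous function.*

## IV. Discussion

### A. Comparison with multi-frequency forcing

The two terms in (18) are the broadband counterparts of the entries $\alpha_2|f_n|^2/|L_3|$ and $-\alpha_1|f_n|^2/|L_3|$ in Table I of [8]. Equation (7) gives their hydrodynamic coefficients at every angle. The area law (9) contains the Hamiltonian sign rules of [8]: the $\xi_+$ channel enhances, the $\xi_-$ channel suppresses, and the $\xi_0$ channel drops out. For phase-cycled transparent pulses, it extends these rules to all orders in the forcing.

The theorem removes both restrictions of the earlier method. A fixed set of weak forcing components changes $b/\gamma$ only in windows that shrink with $\gamma$. Our forcing has a number of harmonics of order $1/\gamma$ and controls whole intervals of angles. The threshold on each component is avoided because the probe acts while the critical wave is temporarily amplified. Its effect grows like $e^{2\kappa}$, whereas the time allowed for the other modes to decay grows only like $\kappa^3$.

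### B. Range of validity

The theorem concerns the cubic coefficients of (1). We have not proved it for the Navier–Stokes equations, although the nonlinear damping terms in (6) enter (18) only through $b_0$. Control is not claimed at the 1:2 resonant angle, nor uniformly as $\theta\to0$.

The construction is asymptotic, and we have not optimized it or tested it numerically. Higher accuracy requires smaller $\gamma$ and a longer period. It also narrows the range above onset in which (3) applies, a difficulty already present for multi-frequency forcing [12].

The applications below are statements about (3). They do not address the small-divisor problem for exact quasipatterns [16].

## V. Applications

For $a<0<\Lambda$, put $I_i=|a||A_i|^2/\Lambda$. After rescaling time, (3) becomes

$$\dot I_i=I_i\Big(1-\sum_jB_{ij}I_j\Big),\qquad B_{ii}=1,\quad B_{ij}=B(\theta_i-\theta_j).\tag{22}$$

At a steady state, the Jacobian for the waves present is $-\mathrm{diag}(I)\mathbf B$. Stability therefore requires the symmetric matrix $\mathbf B$ to be positive semidefinite, and positive definiteness suffices for these perturbations. An absent wave in direction $\theta$ grows at the rate $1-\sum_jB(\theta-\theta_j)I_j$.

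### A. Superlattice patterns

An SL-I pattern consists of six standing waves, with mutual angles $60^\circ$, $\theta_h$ and $60^\circ\pm\theta_h$ [5,17]. For any lattice angle $\theta_h$, part (ii) of the theorem lets us make $|B|<1/10$ at these four angles.

Then $\mathbf B$ is diagonally dominant. The state with six equal amplitudes bifurcates supercritically and is stable in (22). Any steady state with fewer of the six waves has all $I_j<5/3$, so a missing wave grows at a rate above $1/6$. Stripes, rhombs and hexagons on the same lattice are thus all unstable. The spatial phases, which distinguish the varieties of superlattice, are decided beyond cubic order.

### B. Quasipatterns of any order

Fix $N\ge2$, an angular resolution $0<\theta_0\le90^\circ/N$, and a tolerance $0<\vartheta<\theta_0/2$. Both angles may be arbitrarily small.

Consider all steady states of (22) made of waves at least $\theta_0$ apart, with any number of waves and any directions. Call such a state *stable* if no amplitude perturbation grows, and no additional wave at least $\theta_0$ from those present grows.

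Using the theorem with $\mathcal K=[\theta_0,90^\circ]$, arrange that

$$|B-B_*|<\frac1{2N},\qquad B_*(\theta)=\frac{2\sin^2N\theta}{\sin^2N\vartheta}.$$

*The regular $2N$-fold pattern is stable.* For $N$ equally spaced waves, $\sum_{j\ne i}|B_{ij}|<1/2$. Hence $\mathbf B$ is positive definite, and the common intensity exceeds $2/3$. An additional wave has $B>3/2$ with each of them, so its growth rate is below $1-N$.

*No other planform is stable.* In a stable state, semidefiniteness gives $B_{ij}\le1$, and hence $B_*(\theta_i-\theta_j)<2$. Let wave 1 be the strongest. Every other wave then lies within $\vartheta$ of one of the $N$ directions $\theta_1+180^\circ n/N$. Since $2\vartheta<\theta_0$, at most one wave lies near each.

Suppose that one of these directions, $\theta$, is unoccupied. A wave there is more than $\theta_0$ from all those present. By the steady-state equation for wave 1, its growth rate is

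$$I_1[1-B(\theta-\theta_1)]+\sum_{j\ne1}[B(\theta_1-\theta_j)-B(\theta-\theta_j)]I_j.$$

The function $B_*$ has period $180^\circ/N$, and the sum has at most $N-2$ terms. The rate is therefore at least

$$I_1\left(1-\frac1{2N}-\frac{N-2}N\right)=\frac{3I_1}{2N}>0,$$

which contradicts stability.

Thus every stable state has exactly $N$ standing waves, each within $\vartheta$ of a regular star. For $N\ge4$ that star is a $2N$-fold quasipattern. The case $N=7$ achieves, within the amplitude equations, the selection of a 14-fold quasipattern proposed in [8], although with a different forcing function.

## VI. Conclusions

We have shown that in the weakly damped Zhang–Viñals equations the forcing waveform alone can give the coupling function any continuous shape, to any accuracy, on any compact set of nonresonant angles covered by the theorem. Equations (7), (18) and (21) convert the desired shape into a forcing spectrum. The pulse train realizes that spectrum while keeping all noncritical wave numbers damped. Competing patterns can then be excluded over a continuum of angles, and quasipatterns of any even order can be selected.

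Two questions remain for experiments. One is the extension to the Navier–Stokes equations in finite depth. The other is the shortest forcing period that achieves a given accuracy at a given damping.
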